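\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate,geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\DeclareMathOperator*{\essinf}{ess\,inf}
\DeclareMathOperator{\Div}{div}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\numberwithin{equation}{section}

\begin{document}
\title{\textbf{A short proof of positivity and regularity\\ for the $p$-Sobolev flow}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Kuusi, Misawa and Nakamura on the energy,
positivity, boundedness and H\"older regularity of weak solutions to the $p$-Sobolev flow.
The energy decreases because of H\"older's inequality between two time slices.
Positivity follows from scaling, comparison, and the elliptic minimum principle at a single
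time. No parabolic expansion of positivity is needed.
\end{abstract}

\tableofcontents

\section{Introduction}

Fix $n\ge 3$, $2\le p<n$ and $q:=\frac{np}{n-p}-1$. Given a smooth bounded domain
$\Omega\subset\mathbb{R}^n$, write $\Omega_T:=\Omega\times(0,T)$ for $0<T\le\infty$.
The \emph{$p$-Sobolev flow} is the problem
\begin{equation}\label{pS}
\begin{cases}
\partial_t(|u|^{q-1}u)-\Delta_pu=\lambda(t)|u|^{q-1}u & \text{in }\Omega_\infty,\\
u=0 & \text{on }\partial\Omega\times(0,\infty),\\
u(\cdot,0)=u_0 & \text{in }\Omega,\\
\|u(t)\|_{L^{q+1}(\Omega)}=1 & \text{for }t\ge0,
\end{cases}
\end{equation}
where $\Delta_pu=\Div(|\nabla u|^{p-2}\nabla u)$ and the multiplier $\lambda$ is one of the
unknowns. The last line is the \emph{volume constraint}. For $p=2$ this is the Yamabe flow
on a Euclidean domain.

We give a new proof of the following result of Kuusi, Misawa and Nakamura
\cite[Theorem 1.1]{KMN1}. Weak solutions are those of \cite{KMN1}; see
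Definition~\ref{def:flow}.

\begin{thm}\label{main}
Let $u_0\in W^{1,p}_0(\Omega)\cap L^\infty(\Omega)$ be positive, with
$\|u_0\|_{L^{q+1}(\Omega)}=1$, and let $u$ be a weak solution of \eqref{pS} in
$\Omega_\infty$. After $u$ and $\lambda$ are modified on null sets, the following hold.
\begin{enumerate}[\upshape(i)]
\item $\lambda(t)=\int_\Omega|\nabla u(x,t)|^p\,dx$ for every $t\ge0$, and $\lambda$ is
nonincreasing. In particular, $\lambda(t)\le\lambda(0)$.
\item $0<u(x,t)\le e^{\lambda(0)t/q}\|u_0\|_{L^\infty(\Omega)}$ for every
$(x,t)\in\Omega_\infty$.
\item $u$ and $\nabla u$ are locally H\"older continuous in $\Omega_\infty$.
\end{enumerate}
\end{thm}

The boundedness asserted in \cite{KMN1} is the bound in (ii), on each finite time interval;
see \cite[Proposition 5.3]{KMN1}. It cannot be taken to mean a bound independent of $t$,
which is false on a ball (Appendix~\ref{app:unbounded}). Our proof uses neither the
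smoothness of $\partial\Omega$ nor the strict positivity of $u_0$; it is enough that
$u_0\ge0$.

\smallskip

The argument runs as follows. By the volume constraint, the function
$t\mapsto\int_\Omega|u(t)|^{q-1}u(t)\,u(\tau)\,dx$ has its maximum at $t=\tau$, and this
fact alone gives (i). A change of variables then turns \eqref{pS} into
$\partial_sw^q=\Delta_pw$. Comparing $w$ with constants gives the upper bound. Comparing
$w$ with its own rescalings shows that
\[
s\mapsto s^{-1/(q+1-p)}\,w(x,s)\quad\text{is nonincreasing.}
\]
We use this twice. It makes a time slice $w(s_1)$ an \emph{elliptic} supersolution, which
is positive because it is not identically zero. It also carries the lower bound at $s_1$
back to earlier times. Once $w$ is bounded above and below, (iii) follows from the
classical theory of the evolutionary $p$-Laplacian. That theory (Theorem~\ref{classical}),
which \cite{KMN1} also quotes, is the only result on differential equations that the proof
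of Theorem~\ref{main} takes from the literature.

\smallskip

In \cite{KMN1}, positivity is obtained by De Giorgi iterations on intrinsic cylinders,
a chain of balls with nested time intervals, and a barrier at the boundary. The energy is
estimated by testing with a regularization of $\partial_tu$. Refinements of the expansion
of positivity are given in \cite{KMN2} and \cite{BDGLS1}. None of these tools appears
here, and the only iteration left is the classical elliptic one in
Appendix~\ref{app:smp}. Those works also prove facts that lie outside Theorem~\ref{main}
and that we do not recover, such as quantitative estimates for local supersolutions.

Most of our ingredients are known. The monotonicity in $s$ and its proof by scaling are
due to B\'enilan and Crandall \cite{BC}. Bonforte, Iagar and V\'azquez \cite{BIV} use it to
move positivity backward in time for the singular $p$-Laplacian. The closest precedents for
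Section~\ref{sec:pos} are the papers of Iagar and Lauren\c{c}ot \cite{IL} and of de Pablo,
Quir\'os and Ruiz-Cases \cite{PQR}. For fast diffusion with a linear elliptic operator,
they derive positivity from such an estimate by freezing time. The change of variables is
the inverse of one used in \cite{KMN2} to construct solutions, and credited there to
V\'azquez. The comparison argument is that of Alt and Luckhaus \cite{AL}, and the last step
follows \cite{KMN1}. Statement (i) expresses the monotonicity of a Rayleigh quotient, which
is familiar for related flows \cite{BH,HL,AS}. What we add is the proof of (i) in
Section~\ref{sec:energy}, for which we know no earlier source, and the observation that
these ingredients suffice for the whole theorem.

\medskip

Section~\ref{sec:prelim} fixes notation and states two classical results.
Section~\ref{sec:dne} defines solutions and draws the consequences of comparison, and
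Section~\ref{sec:pos} proves positivity. Theorem~\ref{main} is proved in
Section~\ref{sec:flow}. Appendix~\ref{app:smp} contains the proof of the elliptic minimum
principle. Appendix~\ref{app:unbounded} is not needed for Theorem~\ref{main}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}

We write $u^q:=|u|^{q-1}u$, $\|\cdot\|_r:=\|\cdot\|_{L^r(\Omega)}$ and
\[
\kappa:=\frac1{q+1-p}>0 .
\]
Note that $q>1$ and $W^{1,p}_0(\Omega)\subset L^{q+1}(\Omega)\subset L^2(\Omega)$.
At a fixed time, an equation involving $\Delta_p$ is understood weakly, with test
functions in $W^{1,p}_0(\Omega)$. An inequality is understood in the same way, with
nonnegative test functions.

For $0<S\le\infty$, let $\mathcal X(S)$ be the class of functions $w$ such that
\[
w\in L^\infty(0,T;W^{1,p}(\Omega))\quad\text{and}\quad
w^q\in W^{1,2}(0,T;L^2(\Omega))\qquad\text{for all }T<S .
\]
We always take the representative for which $w^q:[0,S)\to L^2(\Omega)$ is continuous.
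This map is locally absolutely continuous and differentiable at almost every time.

\subsection{Technical tools}

The first tool is the elliptic strong minimum principle \cite{Trudinger}. Its short proof
is included in Appendix~\ref{app:smp}.

\begin{lem}[Minimum principle]\label{smp}
Let $f\in W^{1,p}(\Omega)\cap L^\infty(\Omega)$ satisfy $f\ge0$, $f\not\equiv0$ and
$\Delta_pf\le Kf^{p-1}$ in $\Omega$, for a constant $K\ge0$. Then $\essinf_{\Omega'}f>0$
for every open $\Omega'\Subset\Omega$.
\end{lem}

The second is the interior regularity theory of the evolutionary $p$-Laplacian.

\begin{thm}\label{classical}
Let $B$ be a ball, $Q=B\times(s_0,s_1)$, and let $a$ be measurable with
$0<c_0\le a\le c_1$ in $Q$. Let
$v\in C([s_0,s_1];L^2(B))\cap L^p(s_0,s_1;W^{1,p}(B))$ be a bounded weak solution of
\[
\partial_sv=\Div\big(a(x,s)|\nabla v|^{p-2}\nabla v\big)\quad\text{in }Q .
\]
\begin{enumerate}[\upshape(a)]
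\item The function $v$ is locally H\"older continuous in $Q$.
\item If $a$ is H\"older continuous in $Q$, then $\nabla v$ is locally H\"older continuous
in $Q$.
\end{enumerate}
\end{thm}

Part (a) is \cite[Chapter III, Theorem 1.1]{DiB} for $p>2$ and
\cite[Chapter III, Theorem 10.1]{LSU} for $p=2$. For part (b) see
\cite[Theorem 1]{Misawa}, or \cite[Theorem 1.1]{BDGLS2}.

\section{Doubly nonlinear equations}\label{sec:dne}

Along with \eqref{pS} we consider the equation without multiplier,
\begin{equation}\label{proto}
\partial_sw^q=\Delta_pw\quad\text{in }\Omega_S .
\end{equation}
By a \emph{solution} of \eqref{proto} we mean a function $w\in\mathcal X(S)$ that satisfies
the equation in $\Omega$ at almost every time $s$. For the flow we use
\cite[Definition 3.2]{KMN1}.

\begin{dfn}\label{def:flow}
A measurable function $u$ is a \emph{weak solution} of \eqref{pS} in $\Omega_\infty$ if,
for every finite $T$:
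\begin{enumerate}[(D1)]
\item $u\in L^\infty(0,T;W^{1,p}(\Omega))$ and $\partial_tu^q\in L^2(\Omega_T)$;
\item $\partial_tu^q-\Delta_pu=\lambda(t)u^q$ as distributions in $\Omega_T$, for some
$\lambda\in L^1(0,T)$;
\item $\|u(t)\|_{q+1}=1$ for $0\le t<T$;
\item $u(t)\in W^{1,p}_0(\Omega)$ for almost every $t$, and $u(t)\to u_0$ in
$L^{q+1}(\Omega)$ as $t\searrow0$.
\end{enumerate}
\end{dfn}

\subsection{Comparison theorem}

\begin{thm}[Comparison, \cite{AL}]\label{comparison}
Let $w_1,w_2$ solve \eqref{proto}. If $w_1(0)\le w_2(0)$ and
$(w_1(s)-w_2(s))_+\in W^{1,p}_0(\Omega)$ for almost every $s$, then $w_1(s)\le w_2(s)$ for
all $s\in[0,S)$.
\end{thm}

\begin{proof}
Put $h:=w_1^q-w_2^q$. At almost every time, test the difference of the two equations with
$\varphi_\delta:=\min\{1,(w_1-w_2)_+/\delta\}$. Since $\xi\mapsto|\xi|^{p-2}\xi$ is
monotone, we get $\int_\Omega\varphi_\delta\,\partial_sh\,dx\le0$. Letting
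$\delta\searrow0$ gives
\[
\frac{d}{ds}\int_\Omega h_+\,dx=\int_{\{h(s)>0\}}\partial_sh\,dx\le0 .
\]
As $h_+(0)=0$, it follows that $h_+\equiv0$.
\end{proof}

\subsection{Nonnegativity, boundedness and monotonicity in time}

\begin{prop}\label{bounds}
Let $w$ solve \eqref{proto}, with $w(s)\in W^{1,p}_0(\Omega)$ for almost every $s$ and
$0\le w(0)\le M$. Then $0\le w\le M$, and
\begin{equation}\label{BC}
w(s)\ge\Big(\frac{s}{s_1}\Big)^{\kappa}w(s_1)\qquad\text{for }0<s<s_1<S .
\end{equation}
\end{prop}

\begin{proof}
The constants $0$ and $M$ are solutions, so $0\le w\le M$ by Theorem~\ref{comparison}.
For $\mu>1$, the function $w_\mu(x,s):=\mu^{-\kappa}w(x,\mu s)$ solves \eqref{proto} in
$\Omega_{S/\mu}$, because $1-\kappa q=-\kappa(p-1)$. It has zero boundary values and
$w_\mu(0)\le w(0)$. Hence $w_\mu\le w$, and the choice $\mu=s_1/s$ gives \eqref{BC}.
\end{proof}

\section{Positivity}\label{sec:pos}

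\begin{prop}[Positivity before extinction]\label{positivity}
Let $w$ be as in Proposition~\ref{bounds}, and suppose that $w(s)\not\equiv0$ for every
$s<S$. Then $\essinf_{\Omega'\times(s_0,s_1)}w>0$ whenever $\Omega'\Subset\Omega$ is open
and $0<s_0<s_1<S$.
\end{prop}

\begin{proof}
Increasing $s_1$ if necessary, we may assume that $w^q$ is differentiable at $s_1$, that
$w(s_1)\in W^{1,p}_0(\Omega)$, and that \eqref{proto} holds at this time. By \eqref{BC},
\[
w^q(s_1)-w^q(s)\le\big(1-(s/s_1)^{\kappa q}\big)\,w^q(s_1)\qquad\text{for }0<s<s_1 .
\]
Divide by $s_1-s$ and let $s\nearrow s_1$. For $f:=w(s_1)$ we obtain
\[
\Delta_pf=\partial_sw^q(s_1)\le\frac{\kappa q}{s_1}\,f^q
\le\frac{\kappa q}{s_1}\,M^{q+1-p}f^{p-1}.
\]
By Lemma~\ref{smp}, $f\ge c>0$ almost everywhere in $\Omega'$. Using \eqref{BC} again,
$w\ge(s_0/s_1)^\kappa c$ almost everywhere in $\Omega'\times(s_0,s_1)$.
\end{proof}

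\section{The \texorpdfstring{$p$}{p}-Sobolev flow}\label{sec:flow}

In this section $u$ and $u_0$ are as in Theorem~\ref{main}.

\subsection{Monotonicity of the energy}\label{sec:energy}

We first choose a representative of $u$. By (D1) and (D4), the identity
$u^q(t)=u_0^q+\int_0^t\partial_\tau u^q\,d\tau$ holds for almost every $t$. We use it to
define $u(t)$ for all $t\ge0$. Since $u_0$ is bounded, $u\in\mathcal X(\infty)$.

The inequality $|a-b|^q\le2^{q-1}|a^q-b^q|$ shows that $t\mapsto u(t)$ is continuous in
$L^{2q}(\Omega)\subset L^{q+1}(\Omega)$. Thus (D3) still holds at every time. By (D1), (D4)
and weak compactness, $u(t)\in W^{1,p}_0(\Omega)$ for every $t$, and
\[
E(t):=\|\nabla u(t)\|_p^p
\]
is locally bounded and lower semicontinuous on $[0,\infty)$. It is positive by (D3).

Finally, test (D2) with products $\psi(t)\varphi(x)$, where $\varphi\in C_0^\infty(\Omega)$
runs through a countable dense subset of $W^{1,p}_0(\Omega)$. We find a null set
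$N\subset[0,\infty)$, containing $0$, such that for every $\varphi\in W^{1,p}_0(\Omega)$
the locally absolutely continuous function $F_\varphi(t):=\int_\Omega u^q(t)\varphi\,dx$
satisfies
\begin{equation}\label{slice}
F_\varphi'(t)=\lambda(t)F_\varphi(t)
-\int_\Omega|\nabla u(t)|^{p-2}\nabla u(t)\cdot\nabla\varphi\,dx
\qquad\text{for }t\notin N .
\end{equation}

\begin{prop}[Energy]\label{energy}
We have $\lambda=E$ almost everywhere, and $E$ is nonincreasing on $[0,\infty)$.
\end{prop}

\begin{proof}
By H\"older's inequality and the volume constraint,
\begin{equation}\label{max}
F_{u(\tau)}(t)\le1=F_{u(\tau)}(\tau)\qquad\text{for all }t,\tau\ge0 .
\end{equation}
Hence $F_{u(\tau)}'(\tau)=0$ for $\tau\notin N$, and \eqref{slice} gives
$\lambda(\tau)=E(\tau)$. From now on we take $\lambda:=E$ everywhere and set
$\Lambda(t):=\int_0^t\lambda(\tau)\,d\tau$. Applying H\"older's inequality in \eqref{slice},
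we get
\begin{equation}\label{ode}
F_\varphi'\ge\lambda\,\big(F_\varphi-\lambda^{-1/p}\|\nabla\varphi\|_p\big)
\qquad\text{almost everywhere.}
\end{equation}

Suppose that $\lambda(t_0)<\lambda(t_1)$ for some $0\le t_0<t_1$. By lower semicontinuity
there is a last time $\tau\in[t_0,t_1)$ with $\lambda(\tau)\le\lambda(t_0)$. Then
$\lambda>\lambda(\tau)=\|\nabla u(\tau)\|_p^p$ on $(\tau,t_1]$. For $F:=F_{u(\tau)}$,
inequality \eqref{ode} therefore gives $F'>\lambda(F-1)$ almost everywhere in $(\tau,t_1)$.
So $e^{-\Lambda}(F-1)$ is strictly increasing on $[\tau,t_1]$. It vanishes at $\tau$, and
hence $F(t_1)>1$. This contradicts \eqref{max}.
\end{proof}

This proves Theorem~\ref{main}\,(i).

\subsection{Positivity and boundedness}

Set
\[
\sigma(t):=\int_0^te^{-(q+1-p)\Lambda(\tau)/q}\,d\tau,\qquad S:=\lim_{t\to\infty}\sigma(t).
\]
The function $\Lambda$ is Lipschitz, and $\sigma$ is a $C^1$ diffeomorphism of $[0,\infty)$
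onto $[0,S)$. Define $w\in\mathcal X(S)$ by
\begin{equation}\label{change}
u(x,t)=e^{\Lambda(t)/q}\,w(x,\sigma(t)).
\end{equation}
By \eqref{slice}, at almost every time,
\[
\sigma'\,\partial_sw^q=e^{-\Lambda}\big(\partial_tu^q-\lambda u^q\big)
=e^{-\Lambda}\Delta_pu=e^{-\Lambda+(p-1)\Lambda/q}\Delta_pw=\sigma'\,\Delta_pw .
\]
Thus $w$ solves \eqref{proto}, with zero boundary values and $w(0)=u_0$. The volume
constraint shows that $w(s)\not\equiv0$ for all $s<S$. By Propositions~\ref{bounds}
and~\ref{positivity},
\begin{equation}\label{twosided}
0\le w\le\|u_0\|_\infty\ \text{ in }\Omega_S,\qquad
\essinf_Qw>0\ \text{ for every cylinder }Q\Subset\Omega_S .
\end{equation}
Since $\Lambda(t)\le\lambda(0)t$, the inequalities in Theorem~\ref{main}\,(ii) hold almost
everywhere.

\subsection{H\"older and gradient H\"older continuity}

Let $Q=B\times(s_0,s_1)\Subset\Omega_S$. The function $v:=w^q$ is bounded, belongs to the
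class in Theorem~\ref{classical}, and solves
\[
\partial_sv=\Div\big(a|\nabla v|^{p-2}\nabla v\big)\quad\text{in }Q,\qquad
a:=\big(qw^{q-1}\big)^{1-p}.
\]
By \eqref{twosided}, both $w$ and $a$ lie between positive constants in $Q$.
Theorem~\ref{classical}\,(a) shows that $v$ is locally H\"older continuous in $Q$, and
hence so are $w$ and $a$. Theorem~\ref{classical}\,(b), applied on smaller cylinders, gives
the same for $\nabla v$, and hence for $\nabla w=(qw^{q-1})^{-1}\nabla v$.

Since $\Lambda$ and $\sigma$ are Lipschitz, \eqref{change} yields (iii). The continuous
representative of $u$ agrees almost everywhere in $\Omega$, at each $t>0$, with the one
chosen in Section~\ref{sec:energy}, because both are continuous in time with values in
$L^1_{\rm loc}(\Omega)$. By \eqref{twosided} it satisfies (ii) at every point. The proof of
Theorem~\ref{main} is complete. \qed

\appendix

\section{Proof of Lemma \ref{smp}}\label{app:smp}

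We follow the logarithmic method of Moser \cite{Moser} and Trudinger \cite{Trudinger}.
By homogeneity we may assume $f\le1$. For $0<\varepsilon<1$ put
\[
z:=1+\log\frac{2}{f+\varepsilon}\ge1 .
\]
Below, $C$ is independent of $\varepsilon$, $\beta$ and $j$. Let $\beta\ge0$ and
$0\le\eta\in C_0^\infty(\Omega)$, and test the inequality for $f$ with
$\eta^pz^\beta(f+\varepsilon)^{1-p}$. Since $\nabla f=-(f+\varepsilon)\nabla z$, we get
\[
\int_\Omega\eta^p\big((p-1)z^\beta+\beta z^{\beta-1}\big)|\nabla z|^p\,dx
\le\int_\Omega z^\beta\big(p\,\eta^{p-1}|\nabla z|^{p-1}|\nabla\eta|+K\eta^p\big)\,dx .
\]
By Young's inequality,
\begin{equation}\label{log}
\int_\Omega\eta^pz^\beta|\nabla z|^p\,dx
\le C\int_\Omega\big(\eta^p+|\nabla\eta|^p\big)z^\beta\,dx .
\end{equation}

Let $B_0=B_{2\rho}(x_0)\Subset\Omega$ be a ball in which $f\not\equiv0$. Taking $\beta=0$
in \eqref{log} gives $\|\nabla z\|_{L^p(B_0)}\le C$. Moreover $z\le C$ on a fixed subset of
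$B_0$ of positive measure. Poincar\'e's inequality therefore gives
$\|z\|_{L^p(B_0)}\le C$.

Now let $\beta_j:=p\big(\frac n{n-p}\big)^j$ and $B_j:=B_{(1+2^{-j})\rho}(x_0)$. Choose
$\eta_j\in C_0^\infty(B_j)$ with $0\le\eta_j\le1$, $\eta_j=1$ on $B_{j+1}$ and
$|\nabla\eta_j|\le2^{j+2}/\rho$. Sobolev's inequality, \eqref{log} and $z\ge1$ imply
\[
\|z\|_{L^{\beta_{j+1}}(B_{j+1})}^{\beta_j}
\le C\big\|\nabla\big(\eta_jz^{\beta_j/p}\big)\big\|_p^p
\le C(2^j\beta_j)^p\,\|z\|_{L^{\beta_j}(B_j)}^{\beta_j}.
\]
The product $\prod_j\big(C(2^j\beta_j)^p\big)^{1/\beta_j}$ converges, so $z\le C$ in
$B_\rho(x_0)$. Letting $\varepsilon\searrow0$, we find $\essinf_{B_\rho(x_0)}f>0$.

Thus every point of $\Omega$ has a neighborhood in which either $f=0$ almost everywhere or
$\essinf f>0$. The two alternatives define disjoint open sets. Since $\Omega$ is connected
and $f\not\equiv0$, the second holds at every point. A finite covering of
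$\overline{\Omega'}$ finishes the proof. \qed

\section{Notes on the upper bound}\label{app:unbounded}

Global weak solutions exist by \cite[Theorem 1.1]{KMN2}. The next proposition shows that the
bound in Theorem~\ref{main}\,(ii) must depend on time. This agrees with the concentration at
infinite time anticipated in the introduction of \cite{KMN1}. We use the theorem of Guedda
and V\'eron \cite{GV} that, on a ball, the equation $-\Delta_pU=\ell\,U^q$ with $\ell>0$ has
no nonnegative solution $U\in W^{1,p}_0(\Omega)\cap L^\infty(\Omega)$ other than zero.

\begin{prop}
If $\Omega$ is a ball and $u$ is as in Theorem~\ref{main}, then
$\sup_{t>0}\|u(t)\|_\infty=\infty$.
\end{prop}

\begin{proof}
Let $\ell:=\lim_{t\to\infty}\lambda(t)$, which is positive by Sobolev's inequality. For
$\varphi\in W^{1,p}_0(\Omega)$, the function $G:=F_\varphi-\ell^{-1/p}\|\nabla\varphi\|_p$
is bounded, and $G'\ge\lambda G$ by \eqref{ode}. Hence $G\le0$, since otherwise $G$ would
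grow exponentially.

Suppose that $u$ is uniformly bounded. By Rellich's theorem, along some sequence
$t_k\to\infty$ we have $u(t_k)\to U$ weakly in $W^{1,p}_0(\Omega)$ and strongly in
$L^{q+1}(\Omega)$. The limit is bounded and nonnegative, with $\|U\|_{q+1}=1$,
$\|\nabla U\|_p^p\le\ell$ and
\[
\ell^{1/p}\int_\Omega U^q\varphi\,dx\le\|\nabla\varphi\|_p
\qquad\text{for all }\varphi\in W^{1,p}_0(\Omega).
\]
Equality must hold for $\varphi=U$. The first variation at $\varphi=U$ gives
$-\Delta_pU=\ell\,U^q$, contradicting \cite{GV}.
\end{proof}

\begin{thebibliography}{99}
\small

\bibitem{AS} G. Akagi and F. Salin, Energy solutions of the Cauchy--Dirichlet problem for
fractional nonlinear diffusion equations, arXiv:2403.20176.

\bibitem{AL} H. W. Alt and S. Luckhaus, Quasilinear elliptic-parabolic differential
equations, \emph{Math. Z.} 183 (1983), 311--341.

\bibitem{BC} Ph. B\'enilan and M. G. Crandall, Regularizing effects of homogeneous evolution
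equations, in \emph{Contributions to Analysis and Geometry}, Johns Hopkins Univ. Press,
1981, 23--39.

\bibitem{BH} J. G. Berryman and C. J. Holland, Stability of the separable solution for fast
diffusion, \emph{Arch. Rational Mech. Anal.} 74 (1980), 379--388.

\bibitem{BDGLS1} V. B\"ogelein, F. Duzaar, U. Gianazza, N. Liao and C. Scheven, H\"older
continuity of the gradient of solutions to doubly non-linear parabolic equations,
arXiv:2305.08539.

\bibitem{BDGLS2} V. B\"ogelein, F. Duzaar, U. Gianazza, N. Liao and C. Scheven, Schauder
estimates for parabolic $p$-Laplace systems, arXiv:2507.15722.

\bibitem{BIV} M. Bonforte, R. G. Iagar and J. L. V\'azquez, Local smoothing effects,
positivity, and Harnack inequalities for the fast $p$-Laplacian equation,
\emph{Adv. Math.} 224 (2010), 2151--2215.

\bibitem{PQR} A. de Pablo, F. Quir\'os and J. Ruiz-Cases, Positivity and asymptotic
behaviour of solutions to a generalized nonlocal fast diffusion equation, arXiv:2403.06647.

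\bibitem{DiB} E. DiBenedetto, \emph{Degenerate Parabolic Equations}, Springer, 1993.

\bibitem{GV} M. Guedda and L. V\'eron, Quasilinear elliptic equations involving critical
Sobolev exponents, \emph{Nonlinear Anal.} 13 (1989), 879--902.

\bibitem{HL} R. Hynd and E. Lindgren, A doubly nonlinear evolution for the optimal
Poincar\'e inequality, arXiv:1404.5077.

\bibitem{IL} R. G. Iagar and Ph. Lauren\c{c}ot, Optimal extinction rates for the fast
diffusion equation with strong absorption, arXiv:1711.07237.

\bibitem{KMN1} T. Kuusi, M. Misawa and K. Nakamura, Regularity estimates for the $p$-Sobolev
flow, \emph{J. Geom. Anal.} 30 (2020), 1918--1964; arXiv:2103.15259.

\bibitem{KMN2} T. Kuusi, M. Misawa and K. Nakamura, Global existence for the $p$-Sobolev
flow, \emph{J. Differential Equations} 279 (2021), 245--281; arXiv:2103.15817.

\bibitem{LSU} O. A. Ladyzhenskaya, V. A. Solonnikov and N. N. Ural'tseva, \emph{Linear and
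Quasi-linear Equations of Parabolic Type}, Amer. Math. Soc., 1968.

\bibitem{Misawa} M. Misawa, Local H\"older regularity of gradients for evolutional
$p$-Laplacian systems, \emph{Ann. Mat. Pura Appl.} 181 (2002), 389--405.

\bibitem{Moser} J. Moser, A new proof of De Giorgi's theorem concerning the regularity
problem for elliptic differential equations, \emph{Comm. Pure Appl. Math.} 13 (1960),
457--468.

\bibitem{Trudinger} N. S. Trudinger, On Harnack type inequalities and their application to
quasilinear elliptic equations, \emph{Comm. Pure Appl. Math.} 20 (1967), 721--747.

\end{thebibliography}

\end{document}
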